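\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}
\newcommand{\done}{\hfill$\blacksquare$}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\re}{Re}

\title{The diffusion limit of nematically aligning self-propelled particles
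in the plane at every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic equation for self-propelled particles that align with their local
nematic direction is studied in two space dimensions. Degond and
Merino-Aceituno formally derived from it a cross-diffusion system for the
density and the mean direction. This system is shown to be parabolic and
locally well-posed, and the limit is justified with the optimal rate, for
arbitrary smooth initial data whose mean direction is everywhere defined.
The uniform nematic state is proven to be linearly stable at all wave vectors
and nonlinearly stable in periodic boxes of any size. No condition is imposed
on the noise. The main step is a quantitative comparison between the
generalized collision invariant and the rotation mode of the equilibrium,
which takes the place of an entropy inequality.
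\end{abstract}

\section{Introduction}

Gliding bacteria, filaments driven by molecular motors and shaken rods are
elongated objects that move on a surface. When they meet they become parallel,
whether their heads point the same way or not. This interaction is called
nematic alignment. It is modeled by variants \cite{Ginelli} of the Vicsek model
\cite{Vicsek}, in which particles of constant speed turn towards the mean axis
of their neighbors and are perturbed by noise. In the ordered phase equally
many particles travel each way along this axis, so that the large scale motion
is diffusive.

Continuum equations for such systems are often obtained by truncating a
hierarchy of angular moments \cite{BM,Peshkov}. Truncation can create
instabilities of the ordered phase, and their absence in the underlying kinetic
equations has been examined numerically \cite{Bronzo,CM}. An asymptotic
derivation needs no closure, but it has to deal with the fact that only mass is
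conserved. The \emph{generalized collision invariants (GCI)} of Degond and
Motsch \cite{DMo} supply the missing equations. With them, Degond and
Merino-Aceituno \cite{DMA} obtained a cross-diffusion system for the density and
the nematic direction, in any dimension. Their result is formal: it assumes that
the kinetic solutions exist and converge strongly. To our knowledge neither the
convergence nor the parabolicity of the limit system has been proved, for any
value of the noise.

The closest rigorous results concern other models. For passive rods, the small
Deborah number limit of the Doi--Onsager equation is established in \cite{WZZ}
with the help of a free energy. For polar alignment, the hydrodynamic limit is
treated in \cite{JXZ} in the class of solutions whose current equals that of the
leading term, on which the collision operator is linear. The isotropic state of
the local polar equation is shown to be stable below the phase transition in
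\cite{BF}. Ordered states of a BGK version are shown to be stable close to the
transition, at large particle speed, in \cite{MSW}.

In this paper we solve the problem left by \cite{DMA} in the plane. For every
noise level we prove that the cross-diffusion system is parabolic (Theorem
\ref{th:parabolic}), that the uniform nematic state is stable (Theorem
\ref{th:stable}), and that the kinetic solutions converge as long as the limit
stays smooth (Theorem \ref{th:limit}). The data need not be small, well prepared
or close to a local equilibrium.

The difficulty is that the linearized collision operator is not symmetric. Its
kernel contains the rotation mode of the equilibrium, while the kernel of its
adjoint contains the GCI, which is a different function. Transport could
therefore make some Fourier modes grow. We exclude this by estimating the
difference of the two functions. At small noise, particles pass exponentially
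rarely between the two ends of the nematic axis, so the estimate cannot use the
spectral gap on the whole circle. It rests on weighted Poincar\'e inequalities
on a quarter circle, with explicit constants. The nonlinear problem is then
handled by a truncated Hilbert expansion, as in \cite{Caflisch}, and a frequency
dependent symmetrizer, a tool used for semilinear diffusion limits in
\cite{DoMa}.

Section \ref{sec:model} presents the model. Section \ref{sec:Q} studies the
alignment operator and its GCI. The macroscopic system is derived and shown to
be parabolic in Section \ref{sec:macro}. Section \ref{sec:stab} deals with
stability and Section \ref{sec:limit} with the diffusion limit. The longer
proofs are collected in the Appendix (Section \ref{sec:app}).

\section{Particle and Kinetic Model}
\label{sec:model}

\subsection{Particle Model}

Let $v(\theta)=(\cos\theta,\sin\theta)$. In suitable units, the positions $X_i$
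and angles $\theta_i$ of the particles of \cite{DMA} obey
\[
\dd X_i=v(\theta_i)\dd t,\qquad
\dd\theta_i=-\frac\ka2\sin2(\theta_i-\Theta_i)\dd t+\sqrt2\dd B^i_t .
\]
Here $2\Theta_i$ is the argument of a weighted sum of $e^{2i\theta_j}$ over the
neighbors of particle $i$, and the $B^i$ are independent Brownian motions. The
parameter $\ka>0$ is the ratio of alignment to noise. It is arbitrary and fixed.
The particle system serves only as motivation here.

\subsection{Kinetic Model}

With local interactions and in the diffusive scaling, the kinetic equation of
\cite{DMA} reads
\begin{gather}
\e^2\partial_tf+\e\,v(\theta)\cdot\nabla_xf=Q(f),\label{eq:kin}\\
Q(f)=\partial_\theta\Big(\partial_\theta f+\frac\ka2\sin2(\theta-\Theta_f)\,f\Big),
\qquad J_f=\int_0^{2\pi}e^{2i\theta}f\dd\theta=|J_f|\,e^{2i\Theta_f}.\nonumber
\end{gather}
The angle $\Theta_f$ is defined modulo $\pi$ when $J_f\ne0$, and $v(\Theta_f)$
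is then the leading eigenvector of the $Q$-tensor of $f$. We take
$x\in\T^2=(\R/\mathbb Z)^2$.

For fixed $\e$ the local Cauchy theory is standard. Let
$\cX=H^2(\T^2;L^2_\theta)$. The map $f\mapsto\sin2(\theta-\Theta_f)f$ is smooth
from the open set $\{\min_x|J_f|>0\}$ of $\cX$ into $\cX$. The energy estimate
for $\e^2\partial_t+\e v\cdot\nabla_x-\partial_\theta^2$ and the contraction
principle give a unique local solution with $f\in C_t\cX$ and
$\partial_\theta f\in L^2_t\cX$. It depends smoothly on the datum, and it is
smooth, or nonnegative, if the datum is. It can be continued as long as
$\|f\|_\cX$ and $\max_x1/|J_f|$ stay bounded.

\section{Properties of the alignment operator $Q$}
\label{sec:Q}

\subsection{Functional setting}

We abbreviate
\[
c=\cos\theta,\qquad s=\sin\theta,\qquad z=s^2,\qquad \vp=cs .
\]
Let $M$ be the probability density on the circle proportional to
$e^{\ka c^2/2}$, and let $M_\Theta=M(\cdot-\Theta)$. For functions of $\theta$
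we set
\[
\av g=\frac{\int gM\dd\theta}{\int\vp^2M\dd\theta},\qquad
Ag=g''-\ka\vp g',\qquad E(g,h)=\av{g'h'}=-\av{hAg},\qquad E(g)=\av{|g'|^2}.
\]
Note the normalization $\av{\vp^2}=1$. Since $M'=-\ka\vp M$, we have
\begin{equation}
\av{g'}=\ka\av{\vp g}.\label{eq:ibp}
\end{equation}
Let $\cH$ be the $L^2$ space with inner product $(g,h)=\av{g\bar h}$ and norm
$\|\cdot\|$. Let $\cV$ be the $H^1$ space with $\|g\|_\cV^2=\|g\|^2+E(g)$. We
write $P$ for the orthogonal projection onto $\mathrm{span}\{1,\vp\}$, and
$g^\perp=g-Pg$.

A function is called \emph{even} or \emph{odd} according to its parity under
$\theta\mapsto\theta+\pi$. Thus $\vp$ is even and $v$ is odd. More finely, the
reflections $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$ split $\cH$
into four symmetry \emph{classes}, those of $1$, $c$, $s$ and $\vp$. They are
preserved by $A$ and are orthogonal for $(\cdot,\cdot)$ and for $E$. A function
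of a given class is determined by its values on the quadrant $I=(0,\pi/2)$.
For real $g$ with $\av g=0$ we use the dual norms
\[
\|g\|_*=\sup\{\av{gh}:E(h)\le1\},\qquad
\|g\|_{**}=\sup\{\av{gh}:E(h)\le1,\ \av{\vp h}=0\}.
\]
Their squares are additive over the four classes, and $\|\vp\|_{**}=0$.
Throughout, $C$ and $\sigma$ denote positive constants that may depend on $\ka$.

\subsection{Equilibria and Generalized Collision Invariants}

If $f=(Mg)(\cdot-\Theta_f)$, then $\av{\vp g}=0$ and
$Q(f)=(MAg)(\cdot-\Theta_f)$. The nonnegative equilibria are therefore the
functions $\rho M_\Theta$ with $\rho>0$.

\begin{definition}
A function $\zeta$ is a GCI if $\av{\zeta Ag}=0$ for all smooth $g$ with
$\av{\vp g}=0$.
\end{definition}

By duality \cite{DMo}, this means that $A\zeta$ is a multiple of $\sin2\theta$.
This planar nematic form of the condition appears in \cite{DMY}, for a model
with degenerate noise. The GCI of the present operator were determined in
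\cite{DFMT,DMA}. We recall what we need.

\begin{lemma}\label{lem:gci}
(i) The GCI are spanned by $1$ and the solution $\psi$, of class $\vp$, of
$-A\psi=\vp$. We have $\av{\vp\psi}>0$, and $\ka\psi'=1-k/M$ for a constant
$k>0$.\\
(ii) The operator $A$ maps the smooth functions orthogonal to $1,\vp$
bijectively onto the smooth functions orthogonal to $1,\psi$.\\
(iii) For $\rho>0$ we have $DQ(\rho M)(Mg)=MLg$, where $Lg=Ag^\perp$. As
$t\to\infty$, $e^{tL}$ converges exponentially to a projection onto
$\ker L=\mathrm{span}\{1,\vp\}$.
\end{lemma}

\begin{proof}
The equation for $\psi$ is $\ka(M\psi')'=M'$, periodicity fixes $k$, and
$\av{\vp\psi}=E(\psi)$. Part (ii) follows from $\av{\psi Ah}=-\av{\vp h}$.
By \eqref{eq:ibp}, $\av{\cos2\theta}=\ka$. The variation of $\Theta_f$ at
$\rho M$ in the direction $Mg$ is thus $\av{\vp g}/(\ka\rho)$, which gives
$Lg=A(g-\av{\vp g}\vp)$. Along $\partial_tg=Lg$, the quantities $\av g$ and
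$\av{\psi g}$ are constant and $\partial_t\|g^\perp\|^2=-2E(g^\perp)$.
\end{proof}

\subsection{Moments and Poincar\'e inequalities}

All our estimates are expressed through the numbers
\[
Z=\av{\vp^2z},\quad w=\ka Z,\quad V=\av{\vp^2(z-Z)^2},\quad \mu=E(\vp),\quad
m=\frac{\av{|c|z}}{\av{|c|}} .
\]

\begin{lemma}\label{lem:mom}
We have
\begin{gather}
\av{s^4}=3-w,\quad\av{s^2}=4-w,\quad\av{c^2}=\ka+4-w,\quad\mu=\ka+4-2w,
\label{eq:m1}\\
Z\le\tfrac12,\quad w\le3,\quad(3-w)(1-Z)\le3Z,\quad V\le\tfrac23Z^2,\quad
\mu\le\max\{4+\tfrac\ka2,\ka\},\label{eq:m2}\\
\frac1{\ka+4-w}\le m\le\min\Big\{\frac13,\frac1\ka,\frac3{2\ka+6}\Big\},\qquad
\frac mZ\le\frac13+m.\label{eq:m3}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:poinc}
Let $\Lambda=\max\{4,2+\ka/2\}$ and $\Lambda'=\max\{14,10+\ka/2\}$. For real
functions the following holds.\\
(i) If $h$ is of class $s$, then $E(h)\ge\av{(1+\ka c^2)h^2}$.\\
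(ii) If $g$ is of class $\vp$, or if $gM$ has integral zero on each quadrant,
then $\|g\|_*^2\le\|g\|^2/\Lambda$.\\
(iii) If $h$ is of class $\vp$ and $\av{\vp h}=0$, then
$E(h)\ge\Lambda'\|h\|^2$.
\end{lemma}

The proofs are given in Sections \ref{app:mom} and \ref{app:poinc}.

\subsection{Comparison of the GCI with the rotation mode}

We measure the difference between $\psi$ and the rotation mode $\vp$ by
\[
\chi_0=\vp-\frac{\psi}{\av{\vp\psi}},\qquad\eta^2=E(\chi_0),\qquad
\delta=\|\chi_0\|^2,\qquad\chi=\chi_0+\alpha\vp,
\]
where $\alpha$ is defined by $\int_Is\chi M\dd\theta=0$. Then
$\av{\vp\chi_0}=0$, and Lemma \ref{lem:poinc} (ii) applies to $s\chi$. This
choice of $\alpha$ is what removes the slow exchange between the two half
circles from the estimates.

\begin{lemma}\label{lem:chi}
If $\av{\vp h}=0$, then
\begin{equation}
E(\chi_0,h)=E(\vp,h)=-2\ka\av{\vp zh}.\label{eq:chi}
\end{equation}
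Moreover $\Lambda'\delta\le\eta^2\le8w^2/(3\Lambda')$, $\alpha\ge0$ and
$\alpha^2\le2Z\delta$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:chi} follows from $E(\psi,h)=\av{\vp h}$ and
$-A\vp=(4+\ka-2\ka z)\vp$. With $h=\chi_0$ and Lemma \ref{lem:poinc} (iii) it
gives
\[
\Lambda'\delta\le\eta^2=-2\ka\av{\vp(z-Z)\chi_0}\le2\ka\sqrt{V\delta}.
\]
Hence $\eta^2\le4\ka^2V/\Lambda'\le8w^2/(3\Lambda')$.

By Lemma \ref{lem:gci} (i), $\chi_0'$ is a strictly convex function of
$\cos2\theta$, so $\{\chi_0'<0\}\cap I$ is an interval. Also $\chi_0$ vanishes
at both ends of $I$ and is orthogonal to $\vp$. Thus there is $\theta_0\in I$
with $\chi_0\ge0$ on $(0,\theta_0)$ and $\chi_0\le0$ on $(\theta_0,\pi/2)$.
It follows that
\[
\alpha\av{\vp^2/|c|}=-\av{\chi_0\vp/|c|}
=-\big\langle\chi_0\vp\,(1/|c|-1/\cos\theta_0)\big\rangle\ge0 .
\]
In the middle term we may replace $\vp/|c|$ by its component orthogonal to
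$\vp$. Jensen's inequality gives $\av{\vp^2/|c|}^2\ge1/(1-Z)$. By
Cauchy--Schwarz and Lemma \ref{lem:mom},
\[
\alpha^2\le\delta\Big(\frac{\av{s^2}}{\av{\vp^2/|c|}^2}-1\Big)
\le\delta\big((4-w)(1-Z)-1\big)\le2Z\delta .
\]
\end{proof}

We next define a test function which shows that transport acts more strongly
on $\vp$ than on $\chi$. Let
\[
\gamma=\frac65m,\qquad q=Z-\gamma,\qquad\beta=\frac{\gamma(\ka+4-w)-1}{4-w}.
\]
For a frequency $\tau_0\in\R$ and a wave vector $\xi\in\R^2$ we put
\begin{gather*}
\tau=\tau_0+\xi\cdot v,\qquad
y=\tfrac15\tau_0\,\vp+\beta\xi_1\,s+\xi_2\,c\,(z-\gamma),\qquad
r=\tau_0\chi_0+(\xi\cdot v)\chi,\\
p=\av{\tau\vp y},\qquad D=(2+\alpha)p-\av{\tau\chi_0y}.
\end{gather*}

\begin{proposition}\label{prop:test}
If $(\tau_0,\xi)\ne0$, then $\av{\tau y}=0$, $p>0$, $\av{\tau\chi_0y}\le0$, and
\begin{align}
E(y)\,\|r\|_*^2&<D^2,\label{eq:low}\\
\eta\,\|\tau y\|_{**}&<D/(1+\alpha).\label{eq:high}
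\end{align}
\end{proposition}

The proof is in Section \ref{app:test}. Inequality \eqref{eq:low} will give
parabolicity. The two inequalities together will give stability at all wave
vectors.

\section{Macroscopic Model}
\label{sec:macro}

\subsection{Derivation}

Write $f=(Mg)(x,\theta-\Theta,t)$ for a field $\Theta(x,t)$, and define
\[
\partial^*g=\ka\vp g-\partial_\theta g,\qquad
\cT_\Theta g=v(\theta+\Theta)\cdot(\nabla_xg+\nabla_x\Theta\,\partial^*g).
\]
Choose $\Theta=\Theta_f$, so that $g=\rho+\e h$ with $Ph=0$. Then
\eqref{eq:kin} becomes
\begin{equation}
Ah=\cT_\Theta\rho+\e\big(\partial_tg+\partial_t\Theta\,\partial^*g+\cT_\Theta h\big).
\label{eq:h}
\end{equation}
The function $\cT_\Theta\rho$ is odd, hence orthogonal to the GCI. By Lemma
\ref{lem:gci} (ii), the solvability conditions of \eqref{eq:h} are
\begin{equation}
\big\langle\zeta\,(\partial_tg+\partial_t\Theta\,\partial^*g+\cT_\Theta h)\big\rangle=0,
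\qquad\zeta\in\{1,\psi\}.\label{eq:solv}
\end{equation}
Setting $\e=0$ we find $h=A^{-1}\cT_\Theta\rho$ and
\begin{equation}
\av1\,\partial_t\rho=\big\langle\cT_\Theta(-A)^{-1}\cT_\Theta\rho\big\rangle,\qquad
\ka\av{\vp\psi}\,\rho\,\partial_t\Theta
=\big\langle\psi\,\cT_\Theta(-A)^{-1}\cT_\Theta\rho\big\rangle.\label{eq:macro}
\end{equation}
This is the planar case of the system of \cite{DMA}, in compact form. It is
invariant under $\Theta\mapsto\Theta+\pi$. Let $\partial_\parallel$ and
$\partial_\perp$ be the derivatives along $v(\Theta)$ and
$v^\perp(\Theta)=v(\Theta+\pi/2)$. When expanded, \eqref{eq:macro} has the shape
\begin{align*}
\partial_t\rho&=\nabla_x\cdot\big[(a_1\partial_\parallel\rho+a_2\rho\,\partial_\perp\Theta)\,v(\Theta)
+(a_3\partial_\perp\rho+a_4\rho\,\partial_\parallel\Theta)\,v^\perp(\Theta)\big],\\
\rho\,\partial_t\Theta&=b_1\rho\,\partial_\parallel^2\Theta+b_2\rho\,\partial_\perp^2\Theta
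+b_3\partial_\parallel\partial_\perp\rho
+\text{terms quadratic in }(\nabla_x\rho,\nabla_x\Theta),
\end{align*}
with constants $a_i$, $b_i$ depending on $\ka$.

\subsection{Parabolicity of the Macroscopic Model}

A system
$\partial_tU=\sum a_{jk}(x,t,U)\partial_j\partial_kU+b(x,t,U,\nabla_xU)$ is
\emph{parabolic} in the sense of Petrovskii if the eigenvalues of
$\sum a_{jk}\xi_j\xi_k$ have positive real part for $\xi\neq0$. On a torus, such
a system with smooth coefficients and data has a unique maximal smooth solution.
If the system is linear, the solution exists on the whole time interval on which
the coefficients are given; see \cite{Amann} and \cite[Chapter 15]{Taylor}.

\begin{theorem}\label{th:parabolic}
For every $\ka>0$, system \eqref{eq:macro} is parabolic on $\{\rho>0\}$. Hence
smooth data $(\rho^{\rm in},\Theta^{\rm in}):\T^2\to(0,\infty)\times\R/\pi\mathbb Z$
generate a unique smooth solution with $\rho>0$ on a maximal interval
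$[0,T^*)$, where $T^*>0$.
\end{theorem}

\begin{proof}
By rotation invariance we compute the symbol at $\Theta=0$. Let $\xi\ne0$,
$\tau=\xi\cdot v$, and for even functions let
$B(g,h)=\av{\tau g\,(-A)^{-1}(\tau h)}$. This form is symmetric, and
$B(g,g)=\|\tau g\|_*^2$. In terms of the increments $(\dd\rho,\ka\rho\dd\Theta)$
the symbol is
\begin{equation}
\mathbb D(\xi)=\begin{pmatrix}
B(1,1)/\av1&B(1,\vp)/\av1\\
B(\psi,1)/\av{\vp\psi}&B(\psi,\vp)/\av{\vp\psi}\end{pmatrix}.\label{eq:symbol}
\end{equation}
We use Proposition \ref{prop:test} with $\tau_0=0$. Let
$\Phi=(2+\alpha)\vp-\chi_0$. For every constant $b$ we have
$\av{\tau(\Phi+b)y}=D$, and therefore
\[
B(\Phi+b,\Phi+b)\ge D^2/E(y)>\|\tau\chi\|_*^2=B(\chi,\chi).
\]
Observe that $\Phi$ and $\chi$ are the sum and the difference of $(1+\alpha)\vp$
and $\psi/\av{\vp\psi}$. The choice $b=0$ thus gives $B(\psi,\vp)>0$, so
$\mathbb D$ has positive trace. Next let
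$\tilde B(g,h)=B(g,h)-B(g,1)B(1,h)/B(1,1)$. Minimizing over $b$ gives
$\tilde B(\Phi,\Phi)>B(\chi,\chi)\ge\tilde B(\chi,\chi)$. Hence
$\tilde B(\psi,\vp)>0$, which says that $\det\mathbb D>0$.
\end{proof}

\section{Stability of the Nematic State}
\label{sec:stab}

The linearization of \eqref{eq:kin} at $\rho M$ acts on the Fourier mode
$e^{ik\cdot x}$ as $\e^2\partial_tg=L_{\e k}\,g$, where
\[
L_\xi=L-i\,\xi\cdot v .
\]
Theorem \ref{th:parabolic} only concerns small $\xi$. An unstable eigenvalue at
any other $\xi$ would produce growth like $e^{\sigma t/\e^2}$, so the diffusion
limit requires control of all wave vectors. The completion of squares in the
next proof is in the spirit of the variational bounds of \cite{FP}.

\begin{proposition}\label{prop:axis}
For $\xi\ne0$ the operator $L_\xi$ has no eigenvalue on the imaginary axis.
\end{proposition}

\begin{proof}
Suppose $L_\xi g=i\tau_0g$. Write $g=a\vp+h$ with $\av{\vp h}=0$, so that
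$Ah=i\tau g$. Multiplying by $\bar g$ and taking real parts we get
$E(h)=-\re\big(\bar aE(\vp,h)\big)$. If $a=0$, then $h$ is constant and
$\tau h=0$, so $g=0$. We may thus assume $a=1$.

Write $h=h_1-ih_2$ with $h_1,h_2$ real. For every real $\zeta$,
\[
-E(\zeta,h_1)=\av{\tau\zeta h_2},\qquad
E(\zeta,h_2)=\av{\tau\vp\zeta}+\av{\tau\zeta h_1}.
\]
We take $\zeta=\chi$ in the first identity and $\zeta=y$ in the second.
Together with \eqref{eq:chi}, this yields
\begin{equation}
E(h)=-E(\chi_0,h_1)=\frac{\av{rh_2}}{1+\alpha},\qquad
p=E(y,h_2)-\av{\tau yh_1}.\label{eq:three}
\end{equation}
Let $Y_1$ satisfy $E(Y_1,\zeta)=\av{r\zeta}/(1+\alpha)$ for all $\zeta$. Let
$Y_2\perp\vp$ satisfy $E(Y_2,\zeta)=\av{\tau y\zeta}$ for all $\zeta\perp\vp$.
With $d=D/(1+\alpha)$, Proposition \ref{prop:test} states that
\begin{equation}
E(y)E(Y_1)<d^2,\qquad\eta^2E(Y_2)<d^2.\label{eq:two}
\end{equation}
Since $\av{ry}=\av{\tau\chi_0y}+\alpha(p-\tau_0^2/5)$,
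$\av{\tau\chi_0y}\le0$ and $\alpha\ge0$, we also have
\[
\max\{E(Y_1,y),\,E(Y_2,\chi_0)\}\le\frac{\av{\tau\chi_0y}+\alpha p}{1+\alpha}=2p-d .
\]
For $t\in[0,1]$ and $u>0$, \eqref{eq:three} gives
\begin{align*}
E(h)+up&=E\big((1-t)Y_1+uy,h_2\big)-E\big(t\chi_0+uY_2,h_1\big)\\
&\le E(h)+\tfrac14E\big((1-t)Y_1+uy\big)+\tfrac14E\big(t\chi_0+uY_2\big).
\end{align*}
We expand the squares and obtain, with $N=E(y)+E(Y_2)$,
\[
2ud\le(1-t)^2E(Y_1)+t^2\eta^2+u^2N .
\]
For $u=d/N$ and $t=E(Y_2)/N$ this reads
$d^2N\le E(y)^2E(Y_1)+E(Y_2)^2\eta^2$, which contradicts \eqref{eq:two}.
\end{proof}

The spectral information can be turned into an energy estimate. Let
$n(\xi)=\min\{|\xi|,1\}$.

\begin{proposition}\label{prop:sym}
There are self-adjoint operators $S(\xi)$ on $\cH$ such that, uniformly in
$\xi\in\R^2$, we have $\sigma\le S(\xi)\le C$ and
\begin{gather}
2\re(S(\xi)L_\xi g,g)\le-\sigma\big(\|g^\perp\|_\cV^2+n(\xi)^2\|g\|^2\big),
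\label{eq:S1}\\
\|(S(\xi)g)_{\rm odd}\|\le C\big(\|g^\perp\|+n(\xi)\|g\|\big),\qquad
|\xi|\,\|S(\xi)-\mathrm{Id}\|\le Cn(\xi).\label{eq:S2}
\end{gather}
\end{proposition}

The construction is carried out in Section \ref{app:sym}.

\begin{theorem}\label{th:stable}
Let $\ka>0$.\\
(i) For all $\xi\in\R^2$ and $t\ge0$ we have
$\|e^{tL_\xi}\|\le Ce^{-\sigma n(\xi)^2t}$.\\
(ii) Fix $\e>0$ and constants $\rho>0$, $\Theta$. If the initial datum is close
enough to $\rho M_\Theta$ in $\cX$, the solution of \eqref{eq:kin} is global.
It stays close to $\rho M_\Theta$ and converges exponentially in $\cX$ to a
uniform equilibrium.
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{eq:S1}. For (ii), let $\mathcal E\subset\cX$ be the
surface of uniform equilibria and let $\mathcal S$ be the solution map at time
$t_0$. By (i) and Lemma \ref{lem:gci} (iii), its derivative at a point of
$\mathcal E$ tends in norm, as $t_0\to\infty$, to a projection onto the tangent
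plane of $\mathcal E$. The convergence is uniform on $\mathcal E$. For $t_0$
large and $f$ near $\rho M_\Theta$, Taylor's formula at the nearest point of
$\mathcal E$ gives
\[
\mathrm{dist}(\mathcal Sf,\mathcal E)\le\tfrac12\mathrm{dist}(f,\mathcal E),\qquad
\|\mathcal Sf-f\|_\cX\le C\,\mathrm{dist}(f,\mathcal E).
\]
The claim follows by iteration.
\end{proof}

Since $1/\e$ is the size of the box in microscopic units, part (ii) covers boxes
of every size. The neighborhood and the rate depend on the size.

\section{Diffusion Limit}
\label{sec:limit}

\subsection{Initial layer}

Let $f^{\rm in}\ge0$ be smooth, with $J_{f^{\rm in}}(x)\ne0$ for all $x$. The
last condition is needed for \eqref{eq:kin} to make sense. The mean direction
is not conserved by $Q$, so the initial value of $\Theta$ must be found from the
homogeneous problem in the fast time $\bar t=t/\e^2$:
\begin{equation}
\partial_{\bar t}F=Q(F),\qquad F|_{\bar t=0}=f^{\rm in}.\label{eq:hom}
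\end{equation}
Let $\cZ$ be the space of smooth functions of $(x,\theta,\bar t)$ which, together
with each of their derivatives, decay exponentially as $\bar t\to\infty$. The
entropy argument below is the one used for polar alignment in \cite{FKM}.

\begin{lemma}\label{lem:layer}
(i) Problem \eqref{eq:hom} has a global solution with $\inf|J_F|>0$. There are
smooth $\rho^{\rm in}>0$ and $\Theta^{\rm in}$ such that $F-F_\infty\in\cZ$,
where $F_\infty=\rho^{\rm in}M_{\Theta^{\rm in}}$.\\
(ii) If $G\in\cZ$ and $W$ is a smooth solution of
$\partial_{\bar t}W=DQ(F)W+G$, then $W-W_\infty\in\cZ$ for some smooth
$W_\infty(x,\theta)$ with $DQ(F_\infty)W_\infty=0$.
\end{lemma}

\begin{proof}
The mass $\rho^{\rm in}=\int f^{\rm in}\dd\theta$ is conserved, and
\[
\partial_{\bar t}|J_F|=-4|J_F|+\ka\!\int\!\sin^22(\theta-\Theta_F)F\dd\theta,\qquad
|J_F|\,\partial_{\bar t}\Theta_F=-\frac\ka4\!\int\!\sin4(\theta-\Theta_F)F\dd\theta .
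\]
So $|J_F|\ge e^{-4\bar t}|J_{f^{\rm in}}|$ and the solution is global. By
parabolic regularity all its $\theta$-derivatives are bounded. Consider the
relative entropy $\int F\log(F/\rho^{\rm in}M_{\Theta_F})\dd\theta$. The motion
of $\Theta_F$ does not contribute to its derivative, since
$\int\sin2(\theta-\Theta_F)F\dd\theta=0$. The derivative is thus minus the
relative Fisher information. The logarithmic Sobolev inequality for $M$ and
Pinsker's inequality give
$\|F-\rho^{\rm in}M_{\Theta_F}\|_{L^1_\theta}\le Ce^{-\sigma\bar t}$. It follows
that $\inf|J_F|>0$ and $|\partial_{\bar t}\Theta_F|\le Ce^{-\sigma\bar t}$.
Hence $F$ converges exponentially to an equilibrium $F_\infty$, uniformly in $x$.

The difference $DQ(F)-DQ(F_\infty)$ is $O(e^{-\sigma\bar t})$ from $\cV$ to
$\cH$. By Lemma \ref{lem:gci} (iii), the analytic semigroup of $DQ(F_\infty)$
converges exponentially to a projection onto its kernel. Duhamel's formula then
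shows that the evolution generated by $DQ(F)$ is bounded, and that $W$ converges
exponentially to an element of the kernel, uniformly in $x$.

Differentiating the equations in $x$, we see by induction that every derivative
of $F$ and $W$ grows at most polynomially. By interpolation, the increments of
$F$ and $W$ within $[\bar t,\bar t+1]$ are exponentially small in every $C^l$
norm. This proves both statements.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{th:limit}
Let $\ka>0$. Let $f^{\rm in}\ge0$ be smooth, with $J_{f^{\rm in}}\ne0$ on
$\T^2$. Let $(\rho,\Theta)$ be the solution of \eqref{eq:macro} with the data of
Lemma \ref{lem:layer}, and let $T<T^*$. There are $\e_0,C>0$ such that, for
$0<\e<\e_0$, the solution $f^\e$ of \eqref{eq:kin} with datum $f^{\rm in}$
exists on $[0,T]$, satisfies $|J_{f^\e}|\ge1/C$, and
\[
\sup_{0\le t\le T}\ \sup_{x\in\T^2}\
\big\|f^\e(t)-\rho(t)M_{\Theta(t)}-\big(F(t/\e^2)-F_\infty\big)\big\|_{L^2_\theta}
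\le C\e .
\]
In particular
$\|f^\e-\rho M_\Theta\|_{L^\infty_xL^2_\theta}\le C(\e+e^{-\sigma t/\e^2})$.
\end{theorem}

The proof is given in Section \ref{app:limit}. It shows that for fixed $t>0$ the
odd part of $f^\e$ equals $\e(MA^{-1}\cT_\Theta\rho)(\theta-\Theta)+O(\e^2)$.
The leading term vanishes only where $\nabla_x\rho=\nabla_x\Theta=0$. The rate
$\e$ is therefore optimal.

\section{Conclusion}

In the plane, the cross-diffusion system of nematic alignment is locally
well-posed and is the diffusion limit of the kinetic model, at every noise level
and for general smooth data. The uniform nematic state of this model has no
instability at any wavelength. These facts all come from the two inequalities of
Proposition \ref{prop:test}. The explicit constants behind these inequalities
are specific to the circle, and dimensions three and higher remain open. We have
also not addressed interactions of finite range, the passage from particles to
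the kinetic equation, or whether $T^*$ can be finite.

\section{Appendix: proofs}
\label{sec:app}

\subsection{Proof of Lemma \ref{lem:mom}}
\label{app:mom}

Identity \eqref{eq:ibp} with $g=\vp$ and $g=cs^3$ gives $\av{c^2}-\av{s^2}=\ka$
and $\av{s^4}=3-w$. Since $s^2=s^4+\vp^2$ and $\vp'^2=1-4\vp^2$, we get
\eqref{eq:m1} and $w\le3$. With $g=\vp^3$ we find
$3(1-2Z)=\ka\av{\vp^4}=\ka(Z-Z^2-V)$. Hence $Z\le1/2$ and
\[
\ka V=3Z-(3-w)(1-Z),\qquad(\mu+2)^2=\ka^2+36-4\ka^2V .
\]
As $V\ge0$, this proves the third bound in \eqref{eq:m2}, and also
$\mu\le\sqrt{\ka^2+36}-2\le\max\{4+\ka/2,\ka\}$.

Let $Z_2=\av{\vp^2z^2}$. The choice $g=cs^5$ gives $\av{s^6}=5Z-\ka Z_2$.
Chebyshev's covariance inequality for $z$ and $c^2=1-z$, with weight $s^4M$,
reads $\av{s^4}Z_2\le\av{s^6}Z$. This is $3Z_2\le5Z^2$, or $V\le2Z^2/3$. The
same inequality for $z$ and $|c|$, with weight $|c|M$, gives $m\ge1/\av{c^2}$.

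The number $m$ is the mean of $s^2$ under the measure $e^{-\ka s^2/2}\dd s$ on
$(0,1)$. Integrations by parts show that $m\le1/\ka$ and that the mean of $s^4$
is $m-(1-3m)/\ka$. The $\ka$-derivatives of $m$ and $Z$ are $-1/2$ times the
corresponding variances of $z$. For $u_1=1/m$ and $u_2=3/Z$, as functions of
$\ka\ge0$, we obtain
\[
2\ka u_1'=\ka(u_1-1)-u_1(u_1-3),\qquad 2\ka u_2'=\ka(u_2-3)-u_2(u_2-6).
\]
In particular $u_1=3+2\ka/5+O(\ka^2)$ and $u_2=6+3\ka/8+O(\ka^2)$. Thus the
three functions
\[
u_1-3-\ka/3,\qquad u_1-2-2\ka/3,\qquad u_1+3-u_2
\]
are positive for small $\ka>0$. At a first zero, their derivatives multiplied by
$2\ka$ would be, respectively,
\[
\ka/3+2\ka^2/9,\qquad2-\ka+2\ka^2/9,\qquad3u_1-9-\ka .
\]
The first two are positive, so the first two functions never vanish. Then the
third is positive too, and the third function never vanishes. This gives the
remaining bounds in \eqref{eq:m3}. \done

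\subsection{Proof of Lemma \ref{lem:poinc}}
\label{app:poinc}

We use Barta's method \cite{Barta}. If $\Psi>0$ and $-A\Psi=W\Psi$ on an open
set, then $E(h)-\av{Wh^2}=\av{\Psi^2|(h/\Psi)'|^2}\ge0$ for $h$ compactly
supported in that set. For bounded $W$ the inequality $E(h)\ge\av{Wh^2}$ extends
to $H^1_0$. The same holds in two variables. Part (i) follows from
$-As=(1+\ka c^2)s$ on $(0,\pi)$.

\medskip\noindent
(ii) Let $X=\cos2\theta$ and $\Psi=\vp\exp(-aX/2+bX^2/4)$ on $I$, with
$0\le a\le\ka/4$ and $b\ge0$. A direct computation gives
\[
W=4+6b+(\ka-6a)X+(1-X^2)\big[(a-bX)(\tfrac\ka2-a+bX)-8b\big].
\]
On $[-1,1]$ the bracket is smallest at $X=1$. Take $a=\ka/6$ and $b=u/6$. Then
$W\ge4+u$ provided
\[
(\ka-u)(2\ka+u)-48u\ge0 .
\]
This holds for $u=0$. For $u=\ka/2-2$ the left side is
$(5\ka^2-80\ka+368)/4>0$. So the first Dirichlet eigenvalue of $-A$ on $I$ is at
least $\Lambda$.

If $h$ is a nonconstant Neumann eigenfunction on $I$, then $Mh'$ is a Dirichlet
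eigenfunction for the weight $1/M$, with the same eigenvalue. The reflection
$\theta\mapsto\pi/2-\theta$ turns $1/M$ into a multiple of $M$. Hence the first
nonzero Neumann eigenvalue is also at least $\Lambda$. Part (ii) follows by
duality.

\medskip\noindent
(iii) As in Ky Fan's principle \cite{Fan}, we bound the sum of two Rayleigh
quotients. On the triangle $0<\theta_1<\theta_2<\pi/2$ we apply Barta's method
to $A_{\theta_1}+A_{\theta_2}$ and the positive function
$\Psi(\theta_1)\Psi(\theta_2)(X_1-X_2)$. The resulting potential is
\[
W(\theta_1)+W(\theta_2)+12+(\ka-4a)(X_1+X_2)+4b(X_1^2+X_1X_2+X_2^2-1).
\]
Take $a=\ka/5$, which cancels the terms $(\ka-6a)X_i$ and $(\ka-4a)X_i$, and
take $b=u/12$. The last term is at least $-2b\sum_i(1-X_i^2)$. The potential is
therefore at least $20+u$ provided
\[
(12\ka-5u)(18\ka+5u)-3000u\ge0 .
\]
This holds for $u=0$. For $u=\ka/2-2$ and $u=3\ka/2-10$, four times the left
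side equals
\[
779\ka^2-5560\ka+23600\qquad\text{and}\qquad459\ka^2-13800\ka+110000 .
\]
Both discriminants are negative, so we may take
$u=\max\{0,\ka/2-2,3\ka/2-10\}$. The function
$\vp(\theta_1)h(\theta_2)-h(\theta_1)\vp(\theta_2)$ vanishes on the boundary of
the triangle. Since $\av{\vp h}=0$, its Rayleigh quotient is
$\mu+E(h)/\|h\|^2$. By \eqref{eq:m2},
$E(h)/\|h\|^2\ge20+u-\mu\ge\Lambda'$. \done

\subsection{Proof of Proposition \ref{prop:test}}
\label{app:test}

\subsubsection{The constants}

From \eqref{eq:m3} we have $\gamma\le2/5$, $\gamma\le9/(5\ka+15)$ and
$\gamma/Z\le2/5+\gamma\le4/5$. Therefore
\begin{equation}
q\ge q_0:=\frac{3w}{5(\ka+3)},\qquad q_0\le\frac35Z\le\frac3{10},\qquad
q_0(\ka+4)\le\frac35(w+4Z)\le3.\label{eq:q}
\end{equation}
Since $5\beta(4-w)=6m(\ka+4-w)-5$, \eqref{eq:m3} also gives
\begin{equation}
1\le5\beta(4-w)\le1+6m(4-w),\qquad\beta\le\tfrac15+\gamma\le\tfrac35.
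\label{eq:beta}
\end{equation}
We have $\Lambda\ge(\ka+3)/2$ and $\Lambda'^2\ge(\ka+20)^2/4\ge17(\ka+3)$. With
Lemma \ref{lem:chi} and $\Lambda'\ge14$, we get
\begin{equation}
\frac\delta\Lambda\le\frac{16\,w^2}{51(\ka+3)^2}<q_0^2,\qquad
\eta^2\le\frac{4w^2}{21},\qquad\alpha^2\le\delta\le\frac{2w^2}{147}\le\frac6{49}.
\label{eq:small}
\end{equation}

The decomposition of $\tau y$ into the classes $\vp$, $s$, $c$, $1$ is
\begin{equation}
\begin{split}
\tau y={}&\big(\tfrac15\tau_0^2+\beta\xi_1^2+\xi_2^2(z-\gamma)\big)\vp
+\tau_0\xi_1\,s\big(\tfrac15c^2+\beta\big)\\
&+\tfrac65\tau_0\xi_2\,c(z-m)+\xi_1\xi_2\big(\beta z+c^2(z-\gamma)\big).
\end{split}\label{eq:tauy}
\end{equation}
By the definitions of $m$ and $\beta$, the last two terms have mean zero on each
quadrant. Hence $\av{\tau y}=0$. Using \eqref{eq:chi} we also find
\[
p=\tfrac15\tau_0^2+\beta\xi_1^2+q\xi_2^2=:p_0+p_1+p_2>0,\qquad
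\av{\tau\chi_0y}=-\frac{\eta^2}{2\ka}\,\xi_2^2 .
\]

\subsubsection{Proof of \eqref{eq:low}}

We have $E(y)=\mu\tau_0^2/25+\beta^2\av{c^2}\xi_1^2+E_2\xi_2^2$, where
\[
E_2=\av{s^2(3c^2-1+\gamma)^2}=4-9Z+4\gamma+\gamma^2+(1-\gamma)^2(3-w).
\]
Since $\gamma\le(2/5+\gamma)Z$, $\gamma^2\le\gamma Z$ and $3-w\le6Z$, we obtain
$E_2\le4-Z(7/5+7\gamma-6\gamma^2)\le4$.

Next, $\|\chi\|^2=\delta+\alpha^2\le2\delta$, and by Lemma \ref{lem:chi}
\[
\|s\chi\|^2=\av{z\chi_0^2}-\alpha\eta^2/\ka+\alpha^2Z\le(1+2Z^2)\delta .
\]
We apply Lemma \ref{lem:poinc} (ii) to $\chi_0$ and $s\chi$. To $c\chi$ we apply
part (i), with $c^2/(1+\ka c^2)\le1/(1+\ka)$. This gives
\[
\|r\|_*^2\le\frac\delta\Lambda\,\tau_0^2+\frac{2\delta}{1+\ka}\,\xi_1^2
+(1+2Z^2)\frac\delta\Lambda\,\xi_2^2 .
\]
By the inequality of arithmetic and geometric means, \eqref{eq:low} follows once
we show
\[
\frac{q_0^2}4E(y)+\|r\|_*^2<2q_0\,p+\frac{q_0\eta^2}{2\ka}\,\xi_2^2,
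\]
because the right side is at most $q_0D$. We compare the three coefficients,
using \eqref{eq:q}--\eqref{eq:small} and $\mu,\av{c^2}\le\ka+4$.

For $\tau_0^2$, the left coefficient is at most
$q_0^2(1+\mu/100)\le0.33\,q_0<2q_0/5$.

For $\xi_1^2$, the right coefficient is $2q_0\beta$, and
$q_0^2\beta^2\av{c^2}/4\le q_0\beta/2$. Moreover
\[
\frac{2\delta}{(1+\ka)q_0\beta}\le\frac{100}{441}\,w(4-w)\Big(1+\frac2{1+\ka}\Big)
\le\frac{600}{441}<\frac32 .
\]
Here we used $w(4-w)\le4$ and $w(4-w)\le1+2w\le1+\ka$.

For $\xi_2^2$, we have $q_0^2E_2/4+\delta/\Lambda<2q_0^2\le2q_0q$, and the
remaining term satisfies
\[
\frac{2Z^2\delta}\Lambda\le\frac{2Z\delta}{\ka+3}
\le\frac{3Z\Lambda'\delta}{10(\ka+3)}\le\frac{q_0\eta^2}{2\ka}.
\]

\subsubsection{Proof of \eqref{eq:high}}

We estimate the four terms of \eqref{eq:tauy} in turn and write
\[
\eta^2\|\tau y\|_{**}^2\le K_\vp\,p_2^2+K_s\,p_0p_1+K_c\,p_0p_2+K_1\,p_1p_2 .
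\]

\emph{Class $\vp$.} By \eqref{eq:chi}, $\|\vp z\|_{**}=\eta/(2\ka)$. We can thus
take
\[
\sqrt{K_\vp}=\frac{\eta^2}{2\ka q}\le\frac{10}{63}(w+3Z)<1 .
\]

\emph{Class $s$.} By Lemma \ref{lem:poinc} (i),
\[
\|s(c^2/5+\beta)\|_*^2\le\|s(c^2/5+\beta)\|^2\le1/25+2\beta/5+\beta^2(4-w).
\]
With \eqref{eq:beta} and $mw\le Z\le1/2$, we get
\[
K_s\le\eta^2\big(7-w+6m(4-w)\big)\le\frac4{21}\,w(12+4w-w^2)\le\frac{60}7<9,
\]
since the cubic increases on $[0,3]$.

\emph{Class $c$.} Set $\omega=\eta^2Z/(\Lambda q)$. Then
$\omega\le40wZ/63\le20w/63<1$. Since $m(\ka+4)\le2$, we have
$\|c(z-m)\|^2=Z-2m+m^2\av{c^2}\le Z$. Lemma \ref{lem:poinc} (ii) gives
$K_c\le36\omega/5<8$.

\emph{Class $1$.} We have
$\av{c^4(z-\gamma)^2}\le\av{c^2(z-\gamma)^2}=q+\gamma\beta(4-w)$. Hence
\[
\|\beta z+c^2(z-\gamma)\|^2\le\beta^2(3-w)+2\beta q+q+\gamma\beta(4-w).
\]
Lemma \ref{lem:poinc} (ii), with $\Lambda\ge4$, yields
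\begin{align*}
K_1&\le\frac{\eta^2}\Lambda\Big(2+\frac1\beta\Big)
+\omega\,\frac{\beta(3-w)+\gamma(4-w)}Z\\
&\le\frac{w^2(22-5w)}{21}+\frac{4w(34-4w)}{63}\le\frac{64}{21}+\frac{88}{21}<8 .
\end{align*}

With $p'=p_0+p_1$ we conclude that
\[
\eta^2\|\tau y\|_{**}^2\le\tfrac94p'^2+8p'p_2+p_2^2<3(p'+p_2)^2=3p^2 .
\]
Finally $\alpha<0.35$ by \eqref{eq:small}, so
$D/(1+\alpha)\ge(2+\alpha)p/(1+\alpha)>1.74\,p>\sqrt3\,p$. \done

\subsection{Proof of Proposition \ref{prop:sym}}
\label{app:sym}

We treat three ranges of $\xi$ separately. No regularity of $S$ in $\xi$ is
needed. Since $Lg=Ag^\perp$ and $i\xi\cdot v$ is skew-adjoint,
\begin{equation}
2\re(L_\xi g,g)\le-\sigma\|g\|_\cV^2+C_0\|Pg\|^2.\label{eq:basic}
\end{equation}

\subsubsection{Large wave vectors}

We construct a compensating operator in the sense of \cite{Kawashima} by time
averaging, as in the RAGE theorem \cite{RS}. Let $\hat\tau=\xi\cdot v/|\xi|$,
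$P_t=e^{it\hat\tau}Pe^{-it\hat\tau}$ and $K=\int_0^R(1-t/R)P_t\dd t\ge0$. Then
\[
2\re(K(-i\hat\tau g),g)=\int_0^R\Big(1-\frac tR\Big)\partial_t(P_tg,g)\dd t
=-\|Pg\|^2+\frac1R\int_0^R(P_tg,g)\dd t .
\]
The squared Hilbert--Schmidt norm of $R^{-1}\int_0^RP_t\dd t$ equals
\[
R^{-2}\int_0^R\!\!\int_0^R\|Pe^{i(t-t')\hat\tau}P\|_{HS}^2\dd t\dd t' .
\]
By stationary phase it tends to zero as $R\to\infty$, uniformly in $\xi/|\xi|$.
We fix $R$ large. The operator $KL$ is bounded on $\cH$, because $K$ has a
smooth kernel. By \eqref{eq:basic}, $S=\mathrm{Id}+C_0K/|\xi|$ has all the
required properties when $|\xi|$ is large.

\subsubsection{Intermediate wave vectors}

The operator $L_\xi$ is a bounded perturbation of $A$. It has compact resolvent
and generates an analytic semigroup. Its eigenvalues with nonnegative real part
stay bounded when $\xi$ does. By Proposition \ref{prop:axis}, their number is
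locally constant on the connected set $\R^2\setminus\{0\}$. It is zero for large
$\xi$ by the previous step, hence for all $\xi\ne0$. On a compact annulus,
$e^{tL_\xi}$ therefore decays at a uniform exponential rate. There we take
\[
S=\mathrm{Id}+C_0\int_0^\infty e^{tL_\xi^*}e^{tL_\xi}\dd t .
\]
Then \eqref{eq:S1} follows from \eqref{eq:basic}, and \eqref{eq:S2} is
immediate.

\subsubsection{Small wave vectors}

Let $\tau=\xi\cdot v$. For a GCI $\zeta$ set $y_\zeta=(-A)^{-1}(\tau\zeta)$ and
$U_\zeta(g)=\av{(\zeta-iy_\zeta)g}$. We have $\av{\zeta Lg}=0$. Since
$\tau\zeta$ is odd, $\av{y_\zeta Lg}=-\av{\tau\zeta g}$. Hence
$U_\zeta(L_\xi g)=-\av{\tau y_\zeta g}$.

The vector $U=(U_1/\av1,U_\psi/\av{\vp\psi})$ differs from the coordinates of
$Pg$ in the basis $1,\vp$ by $O(\|g^\perp\|+|\xi|\|g\|)$. For small $\xi$, the
norm $\|g\|$ is thus equivalent to $|U(g)|+\|g^\perp\|$, and by
\eqref{eq:symbol}
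\[
U(L_\xi g)=-\mathbb D(\xi)U(g)+O\big(|\xi|^2\|g^\perp\|+|\xi|^3\|g\|\big).
\]
By Theorem \ref{th:parabolic} there is a uniformly positive and bounded matrix
$H$, depending only on $\xi/|\xi|$, with
$H\mathbb D+\mathbb D^TH=|\xi|^2\mathrm{Id}$. At $\xi=0$ we use any direction.
For small $\xi$,
\begin{align*}
2\re\big(U(g)^*H\,U(L_\xi g)\big)&\le-\tfrac12|\xi|^2|U(g)|^2+C|\xi|^2\|g^\perp\|^2,\\
2\re(L_\xi g,g^\perp)&\le-\sigma\|g^\perp\|_\cV^2+C_1|\xi|^2|U(g)|^2 .
\end{align*}
Define $S$ by $(Sg,g)=4C_1U(g)^*H\,U(g)+\|g^\perp\|^2$. Then \eqref{eq:S1} holds
for $|\xi|$ small enough. Dropping $y_\zeta$ from $U$ changes $S$ by $O(|\xi|)$
and leaves an operator that preserves parity. Since
$\|g_{\rm odd}\|\le\|g^\perp\|$, this proves \eqref{eq:S2}. \done

\subsection{Proof of Theorem \ref{th:limit}}
\label{app:limit}

We work on the covering torus $(\R/2\mathbb Z)^2$, on which $\Theta$ can be
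lifted to an angle modulo $2\pi$. Constants may now depend on $f^{\rm in}$ and
$T$, but not on $\e$.

\subsubsection{Outer expansion}

Insert the series $(\rho^\e,\Theta^\e)=\sum\e^kU_k$ and $h^\e=\sum\e^kh_k$, with
$Ph_k=0$, in \eqref{eq:h} and \eqref{eq:solv}. At order zero we take
$U_0=(\rho,\Theta)$ and the odd function $h_0=A^{-1}\cT_\Theta\rho$.

Let $k\ge1$. Order $k$ of \eqref{eq:h} is solvable for any
$U_k=(\rho_k,\Theta_k)$, because \eqref{eq:solv} holds at order $k-1$. It gives
$h_k$ as the linearization of $A^{-1}\cT_\Theta\rho$ applied to $U_k$, plus known
terms. Order $k$ of \eqref{eq:solv} is then the linearization of
\eqref{eq:macro} at $U_0$, with a known source. By Theorem \ref{th:parabolic} it
has a smooth solution on $[0,T]$ for any smooth $U_k(0)$.

We truncate the series after $k=5$ and set
\[
f^{\rm out}=\big(M(\rho^\e+\e h^\e)\big)(\theta-\Theta^\e).
\]
For small $\e$ the mean direction of $f^{\rm out}$ is $\Theta^\e$. So
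$f^{\rm out}$ solves \eqref{eq:kin} up to $O(\e^6)$ in every $C^l$ norm. For
$1\le k\le5$, its Taylor coefficients in $\e$ have the form
\[
f_k=f_k^\flat+N_k,\qquad N_k=\big(M(\rho_k+\ka\rho\,\Theta_k\vp)\big)(\theta-\Theta),
\]
where $f_k^\flat$ depends only on $U_0,\dots,U_{k-1}$. Choosing $U_k(0)$ is the
same as choosing $N_k(0)$ in $\ker DQ(F_\infty)$.

\subsubsection{Matching with the initial layer}

We follow the boundary function method \cite{VBK}. We look for
$F^\e=\sum_{k\le5}\e^kF_k(\bar t)$, with $F_k\in\cZ$, such that
\[
\partial_{\bar t}F^\e+\e v\cdot\nabla_xF^\e
=Q\big(f^{\rm out}(\e^2\bar t)+F^\e\big)-Q\big(f^{\rm out}(\e^2\bar t)\big),
\qquad f^{\rm out}(0)+F^\e(0)=f^{\rm in}
\]
hold through order five. At order zero $F_0=F-F_\infty$. At order $k\ge1$, the
function $W=N_k(0)+F_k$ has to satisfy
\[
\partial_{\bar t}W=DQ(F)W+G_k,\qquad W(0)=-f_k^\flat(0),
\]
where $G_k$ depends only on $U_j$ and $F_j$ with $j<k$. Each term of $G_k$
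contains a factor $F_j$, $\nabla_xF_j$ or $D^iQ(F)-D^iQ(F_\infty)$, and its
other factors grow at most polynomially. Hence $G_k\in\cZ$. By Lemma
\ref{lem:layer} (ii) we can set $N_k(0)=W_\infty$ and $F_k=W-W_\infty$. This
fixes $U_k$ and closes the induction.

Let $f^a(t)=f^{\rm out}(t)+F^\e(t/\e^2)$. For $t\le\e$ we have
$f^a=F(t/\e^2)+O(\e)$, and for $t\ge\e$ we have $f^a=\rho M_\Theta+O(\e)$. Thus
$|J_{f^a}|$ is bounded below. The Taylor remainder in the layer equation is
$\e^6$ times an exponentially decaying function of $\bar t$. Therefore $f^a$
satisfies \eqref{eq:kin} and the initial condition up to $O(\e^6)$, uniformly on
$[0,T]$ and with all derivatives in $(x,\theta)$.

\subsubsection{Equation for the remainder}

Write $f^\e=f^a+(Mg)(\theta-\Theta^\e)$. Let $\bg$ be the vector formed by $g$,
$\e\nabla_xg$ and $\e^2\nabla_x^2g$. From now on, norms and inner products
include integration in $x$. With $\lambda(t)=\e^2+e^{-\sigma t/\e^2}$ we have
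\[
f^a=\rho^\e M_{\Theta^\e}+\e(Mh_0)(\theta-\Theta^\e)+O(\lambda).
\]
We linearize $Q$ at $f^a$, use Lemma \ref{lem:gci} (iii), and apply
$\e\nabla_x$ up to two times. The result is
\begin{equation}
\e^2\partial_t\bg+\e\,v(\theta+\Theta^\e)\cdot\nabla_x\bg=L\bg+\e\,\mathcal O\bg+G .
\label{eq:rem}
\end{equation}
Here $\mathcal O$ is a matrix of operators acting in $\theta$, uniformly bounded
from $\cV$ to $\cH$, which \emph{exchange even and odd functions}. Indeed,
$\mathcal O$ collects three contributions and their $x$-derivatives: the term
$v(\theta+\Theta^\e)\cdot\nabla_x\Theta^\e\,\partial^*$, the commutators of
$\e\nabla_x$ with the transport term, and $M^{-1}D^2Q(\rho^\e M)(Mh_0,M\,\cdot)$.
They exchange parity because $v$ and $h_0$ are odd and $Q$ commutes with
$\theta\mapsto\theta+\pi$.

The term $G$ contains the linear terms of size $\lambda$, the nonlinear
remainder and the residual. By scaling, the two-dimensional Sobolev inequality
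gives
\begin{equation}
\sup_x\|g(x)\|_\cH\le C\e^{-1}\|\bg\|.\label{eq:sob}
\end{equation}
The same factor $C\e^{-1}$ appears in the product estimate for the norm
$\|\bg\|$. The nonlinear remainder is a sum of products of $g$ or
$\partial_\theta g$ with functions of $(x,\theta,t,J_{Mg})$ vanishing at
$J_{Mg}=0$, and of a term vanishing there to second order. As long as
$\|\bg\|\le\e^3$, its contribution to $G$ is thus at most
$C\e^{-1}\|\bg\|\,\|\bg\|_\cV$, and we obtain
\begin{equation}
\|G\|\le C\lambda\|\bg\|_\cV+C\e^6.\label{eq:G}
\end{equation}

\subsubsection{Energy estimate}

Let $\nu>0$ be small. Choose finitely many smooth functions $\zeta_j(x,t)$,
independent of $\e$, with $\sum\zeta_j^2=1$, and constants $\bar\Theta_j$ such
that $|\Theta^\e-\bar\Theta_j|\le\nu$ near the support of $\zeta_j$ for small
$\e$. The function $g_j=\zeta_j\bg$ satisfies
\[
\e^2\partial_tg_j+\e\,v(\theta+\bar\Theta_j)\cdot\nabla_xg_j-Lg_j
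=\e\,b_j\cdot\nabla_xg_j+\e\,\mathcal O_j\bg+\e^2\partial_t\zeta_j\,\bg+\zeta_jG .
\]
Here $\mathcal O_j=\zeta_j\mathcal O+v(\theta+\Theta^\e)\cdot\nabla_x\zeta_j$
exchanges parity. The field $b_j$ is
$v(\theta+\bar\Theta_j)-v(\theta+\Theta^\e)$ times a cutoff equal to one on the
support of $\zeta_j$. It is odd, and $|b_j|\le\nu$.

Let $S_j$ be the Fourier multiplier which acts on the mode $k$ as $S(\e k')$,
where $k'$ is $k$ rotated by $-\bar\Theta_j$. Let $\mathsf n$ be the multiplier
$n(\e k)$. Define
\[
\mathcal F=\sum_j(S_jg_j,g_j),\qquad
\cD_j=\|g_j^\perp\|_\cV^2+\|\mathsf ng_j\|^2,\qquad\cD=\sum_j\cD_j .
\]
Then $\mathcal F$ is equivalent to $\|\bg\|^2$, and $\|\bg^\perp\|_\cV^2\le\cD$.
We pair the equation for $g_j$ with $S_jg_j$ and take twice the real part. By
\eqref{eq:S1} the left side is at least
$\e^2\partial_t(S_jg_j,g_j)+\sigma\cD_j$. Put $K_j=S_j-\mathrm{Id}$. By
\eqref{eq:S2},
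\begin{equation}
\|(g_j)_{\rm odd}\|+\|(K_jg_j)_{\rm odd}\|+\|\e\nabla_xK_jg_j\|\le C\cD_j^{1/2},
\label{eq:gain}
\end{equation}
with $C$ independent of the partition. It remains to estimate the right side.

\emph{The term $\mathcal O_j$.} Split $\bg=P\bg+\bg^\perp$. The function
$\mathcal O_jP\bg$ is odd, so it pairs only with the odd part of $S_jg_j$.
Therefore
\[
\e\,|(\mathcal O_j\bg,S_jg_j)|\le C_\nu\,\e\,\|\bg\|\,\cD^{1/2}.
\]

\emph{The term $b_j$.} We have
$2\e\re(b_j\cdot\nabla_xg_j,g_j)=-\e((\nabla_x\cdot b_j)g_j,g_j)$. This obeys
the same bound, because $\nabla_x\cdot b_j$ is odd. To pair with $K_jg_j$, write
$g_j=g_j^1+g_j^2$, where $g_j^1$ is the even part of $g_j$ restricted to the
modes $|\e k|\le1$. Then $\|\e\nabla_xg_j^1\|+\|g_j^2\|\le C\cD_j^{1/2}$. The
function $b_j\cdot\nabla_xg_j^1$ is odd. In the term with $g_j^2$ we integrate
by parts in $x$. By \eqref{eq:gain},
\[
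\e\,|(b_j\cdot\nabla_xg_j,K_jg_j)|\le C\nu\,\cD_j+C_\nu\,\e\,\|\bg\|\,\cD^{1/2}.
\]
We now fix $\nu$ so that $C\nu\le\sigma/4$.

We sum over $j$ and use \eqref{eq:G}, the bound
$\|\bg\|_\cV\le C(\|\bg\|+\cD^{1/2})$ and Young's inequality. As long as
$\|\bg\|\le\e^3$, this gives
\[
\e^2\frac{\dd\mathcal F}{\dd t}\le C\lambda\,\mathcal F+C\e^{10}.
\]
Since $\e^{-2}\int_0^T\lambda\dd t\le C$ and $\mathcal F(0)\le C\e^{12}$,
Gronwall's lemma yields $\|\bg\|\le C\e^4$. For small $\e$ this improves the
assumption $\|\bg\|\le\e^3$. By \eqref{eq:sob},
$\|f^\e-f^a\|_{L^\infty_xL^2_\theta}\le C\e^3$, so $|J_{f^\e}|$ stays bounded
below. The solution therefore extends to $[0,T]$. The theorem follows from
$f^a=\rho M_\Theta+F(t/\e^2)-F_\infty+O(\e)$. \done

\begin{thebibliography}{99}

\bibitem{Amann} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and
parabolic boundary value problems. In {\em Function Spaces, Differential
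Operators and Nonlinear Analysis}, pages 9--126. Teubner, 1993.

\bibitem{Barta} J.~Barta. Sur la vibration fondamentale d'une membrane.
{\em C. R. Acad. Sci. Paris}, 204:472--473, 1937.

\bibitem{BM} A.~Baskaran and M.~C. Marchetti. Hydrodynamics of self-propelled
hard rods. {\em Phys. Rev. E}, 77:011920, 2008.

\bibitem{BF} \'E.~Bouin and A.~Frouvelle. Quantitative stability of constant
equilibria in a non-linear alignment model of self-propelled particles.
arXiv:2604.05927, 2026.

\bibitem{Bronzo} E.~Bronzo, H.~Chat\'e, B.~Mahault, and A.~Solon. From particles
to continuum theories in effective models of self-propelled rods.
arXiv:2610.26593, 2026.

\bibitem{Caflisch} R.~E. Caflisch. The fluid dynamic limit of the nonlinear
Boltzmann equation. {\em Comm. Pure Appl. Math.}, 33:651--666, 1980.

\bibitem{CM} H.~Chat\'e and B.~Mahault. Dry, aligning, dilute, active matter: a
synthetic and self-contained overview. arXiv:1906.05542, 2019.

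\bibitem{DFMT} P.~Degond, A.~Frouvelle, S.~Merino-Aceituno, and A.~Trescases.
Quaternions in collective dynamics. {\em Multiscale Model. Simul.}, 16:28--77,
2018.

\bibitem{DMY} P.~Degond, A.~Manhart, and H.~Yu. A continuum model for nematic
alignment of self-propelled particles. {\em Discrete Contin. Dyn. Syst. Ser. B},
22:1295--1327, 2017.

\bibitem{DMA} P.~Degond and S.~Merino-Aceituno. Nematic alignment of
self-propelled particles: from particle to macroscopic dynamics. {\em Math.
Models Methods Appl. Sci.}, 30:1935--1986, 2020. arXiv:1910.02865.

\bibitem{DMo} P.~Degond and S.~Motsch. Continuum limit of self-driven particles
with orientation interaction. {\em Math. Models Methods Appl. Sci.},
18(Suppl.):1193--1215, 2008.

\bibitem{DoMa} D.~Donatelli and P.~Marcati. Convergence of singular limits for
multi-D semilinear hyperbolic systems to parabolic systems. {\em Trans. Amer.
Math. Soc.}, 356:2093--2121, 2004.

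\bibitem{Fan} K.~Fan. On a theorem of Weyl concerning eigenvalues of linear
transformations I. {\em Proc. Natl. Acad. Sci. USA}, 35:652--655, 1949.

\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for
periodic flows. {\em SIAM J. Appl. Math.}, 54:333--408, 1994.

\bibitem{FKM} A.~Figalli, M.-J. Kang, and J.~Morales. Global well-posedness of
the spatially homogeneous Kolmogorov--Vicsek model as a gradient flow.
{\em Arch. Ration. Mech. Anal.}, 227:869--896, 2018.

\bibitem{Ginelli} F.~Ginelli, F.~Peruani, M.~B\"ar, and H.~Chat\'e. Large-scale
collective properties of self-propelled rods. {\em Phys. Rev. Lett.},
104:184502, 2010.

\bibitem{JXZ} N.~Jiang, L.~Xiong, and T.-F. Zhang. Hydrodynamic limits of the
kinetic self-organized models. {\em SIAM J. Math. Anal.}, 48:3383--3411, 2016.
arXiv:1508.04640.

\bibitem{Kawashima} S.~Kawashima. The Boltzmann equation and thirteen moments.
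{\em Japan J. Appl. Math.}, 7:301--320, 1990.

\bibitem{MSW} S.~Merino-Aceituno, C.~Schmeiser, and R.~Winter. Stability of
equilibria of the spatially inhomogeneous Vicsek-BGK equation across a
bifurcation. Preprint, 2024.

\bibitem{Peshkov} A.~Peshkov, I.~S. Aranson, E.~Bertin, H.~Chat\'e, and
F.~Ginelli. Nonlinear field equations for aligning self-propelled rods.
{\em Phys. Rev. Lett.}, 109:268701, 2012.

\bibitem{RS} M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics
III: Scattering Theory}. Academic Press, 1979.

\bibitem{Taylor} M.~E. Taylor. {\em Partial Differential Equations III:
Nonlinear Equations}. Springer, second edition, 2011.

\bibitem{VBK} A.~B. Vasil'eva, V.~F. Butuzov, and L.~V. Kalachev. {\em The
Boundary Function Method for Singular Perturbation Problems}. SIAM, 1995.

\bibitem{Vicsek} T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen, and O.~Shochet.
Novel type of phase transition in a system of self-driven particles.
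{\em Phys. Rev. Lett.}, 75:1226--1229, 1995.

\bibitem{WZZ} W.~Wang, P.~Zhang, and Z.~Zhang. The small Deborah number limit of
the Doi--Onsager equation to the Ericksen--Leslie equation. {\em Comm. Pure
Appl. Math.}, 68:1326--1398, 2015.

\end{thebibliography}

\end{document}
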